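\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}

\title[Hearing a trapezoid]{Trapezoids are spectrally determined among all polygons and all convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a polygon, or a bounded convex planar domain, with the Neumann
spectrum of a trapezoid is congruent to that trapezoid. The same holds for the
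Dirichlet spectrum. For polygons, we compute to all orders the wave trace
singularity of the shortest diffractive orbits and read off the angles at
their ends. For convex domains, a positivity formula for the heat trace
remainder shows that a convex domain isospectral to a polygon is a polygon.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves the following theorem.

\begin{theorem}\label{main}
Let $T$ be a trapezoid, and let $\Omega\subset\R^2$ be either a polygon or a
bounded convex domain. If $\Omega$ and $T$ have the same Neumann spectrum,
then they are congruent. The same is true for the Dirichlet spectrum.
\end{theorem}

A \emph{trapezoid} is any convex quadrilateral with two parallel sides, so
obtuse base angles and parallelograms are allowed. A \emph{polygon} is a
bounded connected domain bounded by finitely many disjoint simple closed
polygonal curves. It may have any number of sides, reflex angles and holes.
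No regularity is assumed of a convex domain.

Hezari, Lu and Rowlett proved the case in which $T$ and $\Omega$ are both
trapezoids with base angles at most $\pi/2$, for the Neumann condition in
\cite{HLR1} and for the Dirichlet condition in \cite{HLR2}. They use leading
coefficients of wave trace singularities. When $\Omega$ is an arbitrary
polygon, many orbits may have the same length, and their leading coefficients
may cancel or imitate each other. We therefore compute the whole singularity
created by the shortest diffractive orbits. It is given by analytic functions
whose poles and growth reveal the angles at the ends of these orbits. This
determines one end of $\Omega$. We subtract the orbits confined to that end
and repeat the argument once.

The convex case is reduced to the polygonal case by our second result.

\begin{theorem}\label{convex}
A bounded convex planar domain with the same Neumann spectrum, or the same
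Dirichlet spectrum, as some polygon is itself a polygon.
\end{theorem}

\section{Background}

Kac \cite{Ka} asked whether the spectrum determines a planar domain. Gordon,
Webb and Wolpert \cite{GWW} showed that it does not, with a pair of non-convex
polygons. To our knowledge the question is open for convex domains, and even
for convex polygons.

Most positive results on polygons compare two members of a small family.
Triangles are distinguished from each other by the work of Durso \cite{Du}, or
by the simpler argument of Grieser and Maronna \cite{GM}. Parallelograms were
treated by Lu and Rowlett \cite{LR}, and non-obtuse trapezoids in
\cite{HLR1,HLR2}. The closest result with a large class of competitors is due
to Enciso and G\'omez-Serrano \cite{EG}. They determine semi-regular polygons
among convex piecewise smooth domains whose boundary is straight near each
corner. The only trapezoid covered by their theorem is the square. They also
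show, without convexity, that a piecewise smooth domain with straight corners
which is isospectral to a polygon is a polygon \cite[\S3]{EG}. Theorem
\ref{main} therefore extends to such domains. We do not settle the case of a
general non-convex Lipschitz domain $\Omega$.

As in \cite{HLR1}, we work on the double of the polygon. We use propagation of
singularities through conic points \cite{CT,MW}. Leading wave trace
singularities of diffractive orbits were computed by Hillairet \cite{Hi} and
by Ford, Hassell and Hillairet \cite{FHH}. Products of diffraction kernels
like those below appear in the physics literature \cite{BPS,HT}. Writing a
trace as a flux is in the spirit of Sj\"ostrand and Zworski \cite{SZ}. The
proof of Theorem \ref{convex} uses mixed differences of resolvents and their
stress tensor, an idea from the theory of the Casimir effect \cite{HSW,FS}.

The invariants are stated in \S\ref{inv} and established in \S\ref{proofs}.
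Theorem \ref{main} is deduced in \S\ref{final}.

\section{Spectral invariants}\label{inv}

The Laplacian $\Delta$ is nonnegative. We put $\eps=1$ for the Neumann
condition and $\eps=-1$ for the Dirichlet condition. An angle is
\emph{obtuse} if it lies in $(\pi/2,\pi)$ and \emph{reflex} if it exceeds
$\pi$.

\subsection{The heat trace invariants}

For a polygon $P$ with angles $\theta_j$ one has \cite{BS,HLR1}
\begin{equation}\label{heat}
\Tr e^{-t\Delta_P}=\frac{|P|}{4\pi t}+\eps\frac{|\pa P|}{8\sqrt{\pi t}}
+\sum_j\sigma(\theta_j)+O(e^{-c/t}),\qquad
\sigma(\theta)=\frac{\pi^2-\theta^2}{24\pi\theta}.
\end{equation}
So the area, the perimeter and the \emph{angle invariant}
$\sum\sigma(\theta_j)$ are determined by the spectrum. If $P$ is convex with
exterior angles $x_j$, then
\begin{equation}\label{angle}
24\pi\sum_j\sigma(\theta_j)=4\pi+\sum_j\frac{x_j^2}{\pi-x_j}.
\end{equation}
Theorem \ref{convex} follows from \eqref{heat} and the following converse.

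\begin{prop}\label{converse}
Let $\Omega\subset\R^2$ be bounded and convex. If
$\Tr e^{-t\Delta_\Omega}=a_0t^{-1}+a_1t^{-1/2}+a_2+O(e^{-c/t})$ as
$t\downarrow0$ for some constants $a_j$ and $c>0$, then $\Omega$ is a polygon.
\end{prop}

\subsection{The wave trace invariants}

Let $2P$ be the double of $P$, let $\cR$ exchange its two sheets, and let
$U(t)=e^{-it\sqrt{\Delta_{2P}}}$, with the Friedrichs extension. Separating
even and odd eigenfunctions gives
\begin{equation}\label{double}
w_P(t):=\Tr e^{-it\sqrt{\Delta_P}}=\tfrac12\big(\Tr U(t)+\eps\Tr\cR U(t)\big).
\end{equation}
A vertex is \emph{diffractive} unless its angle is $\pi/N$ for an integer $N$.
In particular every angle larger than $\pi/2$ is diffractive. We treat the
other vertices as smooth points of $2P$ by passing to their $N$-fold covers.
A geodesic may leave a diffractive vertex in any direction. It is called
\emph{diffractive} if it meets such a vertex, and \emph{regular} otherwise.

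A geodesic $\gamma$ of $2P$ is \emph{even} of length $L$ if
$\gamma(t+L)=\gamma(t)$, and \emph{odd} of length $L$ if
$\gamma(t+L)=\cR\gamma(t)$. In both cases its projection to $\overline P$ is a
\emph{closed orbit}. Regular odd geodesics are isolated. Regular even
geodesics come in maximal parallel families, called \emph{cylinders}. If $P$
has a diffractive vertex, each cylinder is bounded on both sides by
diffractive geodesics.

\subsubsection{The shortest diffractive orbits}

Distances are measured inside $\overline P$, and sides are closed segments. A
side is \emph{remote} from a vertex $v$ if it does not contain $v$. Let $d(v)$
be the distance from $v$ to its remote sides. The open ball of radius $d(v)$
about $v$ is a circular sector.

A \emph{cap} is a side $e$ whose two angles are less than $\pi$ and have sum
greater than $\pi$. Two caps are congruent if they have the same length and
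angles. A triangle or a parallelogram has no cap. Any other trapezoid has
exactly one, its \emph{top}, the shorter parallel side.

Let $e_1,e_2$ be the sides adjacent to a cap $e$. Extending them to rays gives
an unbounded convex region $C_e$ with three sides. The sides of $P$ other than
$e,e_1,e_2$ are \emph{remote} from $e$, and $d(e)$ is their distance from $e$.
The open $d(e)$-neighborhoods of $e$ in $P$ and in $C_e$ coincide.

We call the closed orbits of $C_e$ \emph{cap orbits}. All of them are
diffractive, because each reflection increases the component of the velocity
along the bisector of the two rays. A cap orbit of length $L$ stays at
distance less than $L/2$ from $e$. Otherwise it would run back and forth along
a shortest segment from $e$ to a point of a ray, and no such segment is
perpendicular to the ray. Hence the cap orbits of length at most $2d(e)$ are
closed orbits of $P$.

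\begin{defn}
We consider $P$ either unmarked or with one marked cap $e$. In the first case
$\delta$ is the minimum of $d(v)$ over the diffractive vertices, or $\infty$
if there are none. In the second case $\delta$ is the minimum of $d(e)$ and of
$d(v)$ over the diffractive vertices $v\notin e$. A \emph{link} is a segment
of length $\delta$ which, traversed back and forth, is a diffractive closed
orbit other than a cap orbit of the marked cap.
\end{defn}

Three kinds of segments will occur.
\begin{itemize}
\item An \emph{altitude} joins a diffractive vertex, of angle $\theta$, to a
point $z$ of a remote side and is perpendicular to that side. Either $z$ is
interior to the side, and the altitude has \emph{weight} $1$, or the altitude
is itself a side with a right angle at $z$, and it has weight $\frac12$. It
divides $\theta$ into angles $\varphi\le\theta-\varphi$. The weight is
$\frac12$ exactly when $\varphi=0$.
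\item An \emph{edge} is a side whose angles $\theta,\theta'$ both exceed
$\pi/2$.
\item A \emph{neck} is a diagonal joining reflex vertices of angles
$\theta,\theta'$, which it divides into angles $\varphi,\theta-\varphi$ and
$\varphi',\theta'-\varphi'$, all at least $\pi/2$. It is \emph{grazing} if one
of these four angles equals $\pi/2$.
\end{itemize}

\begin{lemma}\label{links}
Suppose $\delta<\infty$. Every diffractive closed orbit of length at most
$2\delta$ is a cap orbit or a link. Every link is an altitude, an edge or a
neck. No cylinder is shorter than $2\delta$, and a cylinder of length
$2\delta$ is bounded by links. There is at least one link.
\end{lemma}

\begin{proof}
Consider a diffractive closed orbit that is not a cap orbit. Either it passes
through a diffractive vertex $u\notin e$ and leaves the sector of radius
$d(u)$, or it meets $e$ and leaves the $d(e)$-neighborhood of $e$. Its length
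is thus at least $2\delta$. In case of equality it runs back and forth along a
segment $[u,z]$ realizing $d(u)=\delta$ or $d(e)=\delta$. By minimality, every
remote side through $z$ makes an angle of at least $\pi/2$ with this segment.

Suppose $u\notin e$ is diffractive. If $z$ is not a vertex, we have an
altitude. If $[u,z]$ is a diagonal, then $z$ is reflex, so $z\notin e$.
Exchanging $u$ and $z$ shows that we have a neck. If $[u,z]$ is a side, then
either the angle at $z$ is right and we have an altitude, or it is larger. In
the latter case the angle at $u$ is not acute, since otherwise $d(z)<\delta$,
or $d(e)<\delta$ when $z\in e$. So we have an edge.

The remaining case is that $u\in e$ and $z$ is not diffractive. If $z$ is a
vertex, its angle is at most $\pi/2$, so it is right and $[u,z]$ is a side.
Whether or not $z$ is a vertex, we have an altitude.

A cap orbit of length at most $2\delta$ does not bound a cylinder, since $C_e$
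has no regular closed orbits. This gives the claims on cylinders. Finally,
take a segment realizing $\delta$, from a diffractive vertex off $e$ if
possible. The same angle conditions show that it is a closed orbit. If it is
not a link, it is a regular bouncing ball orbit between $e$ and a parallel
side, and the boundary of its cylinder is a link.
\end{proof}

\subsubsection{The singularity of the links}

For a diffractive angle $\theta$ put $\nu=\pi/\theta$ and
\[
S_\theta(\beta)=-\frac{\sin\pi\nu}{2\theta\,(\cos\nu\beta-\cos\nu\pi)}.
\]
This is the diffraction coefficient of the cone of angle $2\theta$. Its poles
are the points $\pm\pi+2\theta\Z$, with residues $\pm1/2\pi$. Define the even
functions
\[
s_\theta(a)=S_\theta(2a),\qquad
n_{\theta,\varphi}(a)=\tfrac12\big(S_\theta(2\varphi+2a)+S_\theta(2\varphi-2a)\big).
\]
Fix $L>0$, and let $\chi$ be an even cutoff equal to $1$ near $0$, with small
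support. For even functions $f,g$ set
\begin{align*}
[f]&=\int e^{i\lambda L\cos a}f(a)\chi(a)\,da,\\
[f,g]&=\iint e^{i\lambda L\cos a\cos b}f(a)g(b)\chi(a)\chi(b)\,da\,db,
\end{align*}
taking the finite part if $f$ has a double pole at $0$. Modulo
$O(\lambda^{-\infty})$ these do not depend on $\chi$. We say that a family of
orbits of length $L$ has \emph{amplitude} $F$ if its contribution to $w_P$
near $t=L$ is $\frac1{2\pi i}\int_0^\infty e^{-it\lambda}F'(\lambda)\,d\lambda$
modulo smooth functions. Let $m_\theta$ be the total weight of the links that
are altitudes from vertices of angle $\theta$.

\begin{prop}\label{formula}
Let $L\le2\delta$. The closed orbits of length $L$ other than cap orbits have
amplitude
\begin{align}\label{F}
F={}&c\,e^{i\lambda L}+W\lambda[\cos]
+i\Big[c_0+\eps\sum_\theta(m_\theta+m'_\theta)s_\theta\Big]
-\sum_{\rm edges}\big([s_\theta s_{\theta'},1]+\eps[s_\theta,s_{\theta'}]\big)\\
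&-\sum_{\rm necks}\big([h,1]+2\eps[s_\theta,n_{\theta',\varphi'}]
+2\eps[s_{\theta'},n_{\theta,\varphi}]\big),\notag
\end{align}
where only the first two terms are present if $L<2\delta$. Here:
\begin{enumerate}
\item $W\ge0$, and $W>0$ exactly when there is a cylinder of length $L$.
\item $m'_\theta\ge0$. All $m'_\theta$ vanish if there is no grazing neck;
otherwise $m'_\theta>0$ for some reflex $\theta$.
\item Each $h$ is even and meromorphic, with real poles of order at most two.
It is regular at $0$ unless the neck is grazing.
\item If there are no necks and no cylinders, then
$c_0=\sum m\,S_\theta(2\varphi)$, summed over the altitudes with their weights
$m$.
\end{enumerate}
The terms given for an edge, and for an altitude that bounds no cylinder, are
valid for such a segment of any length $L/2$.
\end{prop}

From this formula we obtain the invariants that we need.

\begin{prop}\label{decode}
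Let $P$ and $Q$ be isospectral polygons with $P$ convex. Suppose both are
unmarked, or they are marked with congruent caps. Then they have the same
$\delta$. If $\delta<\infty$, then:
\begin{enumerate}
\item no link of $Q$ ends at a reflex vertex;
\item $P$ and $Q$ have the same numbers $m_\theta$, and the same number of
edge links with any given pair of angles;
\item $P$ has a cylinder of length $2\delta$ if and only if $Q$ has one;
\item if $P$ has no such cylinder and its only link is an altitude with angles
$\theta,\varphi$, then $Q$ has an altitude link with the same $\theta$ and
$\varphi$.
\end{enumerate}
\end{prop}

\section{Proofs of Propositions \ref{formula}, \ref{decode} and \ref{converse}}\label{proofs}

\subsection{The wave trace}

Summing a geometric series shows that $e^{-i\pi|D|}$, where
$D=-i\,d/d\beta$ on $\R/2\theta\Z$, is convolution with
\[
\cS_\theta=\tfrac12\boldsymbol\delta_{\pi}+\tfrac12\boldsymbol\delta_{-\pi}
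+i\,{\rm p.v.}\,S_\theta .
\]
Near $\pm\pi$ this is a boundary value of $iS_\theta$. Up to a smooth
function, it is there the kernel of the projection onto positive, respectively
negative, frequencies.

Let $\gamma:[0,L]\to2P$ be a geodesic whose ends are not diffractive vertices.
Suppose it is cut into pieces of lengths $\ell_0,\dots,\ell_n$ by diffractive
vertices of angles $\theta_1,\dots,\theta_n$. Let $\beta_j$ be the angle from
the incoming to the outgoing piece at the $j$-th vertex. At each end use
Euclidean coordinates with first axis along $\gamma$, and write the Fourier
variable in polar form $(\lambda,\omega)$.

\begin{lemma}\label{transfer}
For $t$ near $L$, microlocally along $\gamma$ and modulo smoothing operators,
$U(t)$ acts on Fourier transforms as $e^{-it\lambda}M_\gamma(\lambda)$, where
\[
M_\gamma=\Lambda_{\ell_n}\cS_n\Lambda_{\ell_{n-1}}\cdots\cS_1\Lambda_{\ell_0}.
\]
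Here $\Lambda_\ell$ is multiplication by
$\chi(\omega)e^{i\lambda\ell\cos\omega}$, and $\cS_j$ has kernel
$\cS_{\theta_j}(\beta_j+\omega-\omega')$.
\end{lemma}

\begin{proof}
By finite speed and propagation of singularities \cite{CT,MW}, we may divide
the time into steps, each taking place in the plane or in one exact cone. In
the plane, moving the origin forward by $\ell$ multiplies Fourier transforms
by $e^{i\lambda\ell\cos\omega}$. On the cone of angle $2\theta$, write
$f=\sum f_\mu(r)e^{i\mu\omega}$ with $\mu\in\frac\pi\theta\Z$, and put
\[
\cF_\pm f(\lambda,\omega)=\sum_\mu e^{\mp i\pi|\mu|/2}e^{i\mu\omega}
\int_0^\infty f_\mu(r)J_{|\mu|}(\lambda r)\,r\,dr .
\]
These unitary maps turn $U(t)$ into multiplication by $e^{-it\lambda}$, and
$\cF_+=e^{-i\pi|D|}\cF_-$. For $\mu\ge0$, Schl\"afli's formula
\cite[\S6.22]{Wa} reads
\[
e^{-i\pi\mu/2}J_\mu(x)=\frac1\pi\int_0^\pi e^{-ix\cos y}\cos\mu y\,dy
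-\frac{\sin\pi\mu}\pi\int_0^\infty e^{ix\cosh s-\mu s}\,ds .
\]
Let $f$ have small support away from the tip, and positive radial frequency on
its wavefront set. Then the second integral, and the part of the first where
$\cos y\le0$, contribute $O(\lambda^{-\infty})$ to $\cF_+f$. What remains is
the Euclidean Fourier transform of $f$, with origin at the tip. By complex
conjugation, if $f$ is incoming then $\cF_-f(\lambda,\omega)$ is its Fourier
transform in the direction opposite to $\omega$. Passage through the tip is
therefore given by $e^{-i\pi|D|}$.
\end{proof}

Next we remove the vertices from the trace. Let $Y$ be a vector field on $2P$
that equals $r\pa_r$ near each diffractive vertex and is supported in small
disks about these vertices. Since $[\Delta,r\pa_r]=2\Delta$, the operator
$A=2\Delta-[\Delta,Y]$ vanishes near them. The field $Y$ maps eigenfunctions
into the domain of $\Delta$. Hence, for $g\in\{1,\cR\}$,
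\begin{equation}\label{virial}
-2\pa_t^2\Tr gU(t)=\Tr AgU(t).
\end{equation}
Cut $A$ by a microlocal partition of unity. By propagation of singularities
and Lemma \ref{transfer}, the singularity at $L$ of a piece $\Tr A\Psi gU(t)$
depends only on $A\Psi$ and on a small neighborhood in $P$ of the closed
orbits of length $L$ through the microsupport of $\Psi$. We call this property
\emph{locality}. In particular, each isolated family of closed orbits makes a
well-defined contribution to $w_P$.

\begin{proof}[Proof of Proposition \ref{formula}]
\emph{Isolated geodesics.} Place a leg of a closed geodesic, between
consecutive diffractive vertices, on the interval $[0,\ell]$ of the $x$-axis.
Along it $A=[\Delta,Z]$ with $Z=x\pa_x+y\pa_y-Y$. This field is $0$ near the
first vertex and $\ell\pa_x$ near the second. We may replace it by
$\zeta(x)\pa_x$, where $\zeta=0$ near $0$ and $\zeta=\ell$ near $\ell$. Indeed,
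let $V$ be the difference, and let $\Psi$ be a microlocal cutoff equal to $1$
along the leg over the support of $V$. Then $\Tr[\Delta,V\Psi]gU(t)=0$, and
$V[\Delta,\Psi]$ is microsupported off the closed geodesics of length $L$.

Suppose an operator $N$ in the plane acts on Fourier transforms by smooth
kernels $N(\lambda;\omega,\omega')$ supported in small angles. We have
$[\Delta,\zeta\pa_x]=-2\zeta'\pa_x^2-\zeta''\pa_x$, and integration in $y$
produces $2\pi\boldsymbol\delta(\omega-\omega')/(\lambda\cos\omega)$. Therefore
\begin{equation}\label{flux}
\Tr\,[\Delta,\zeta\pa_x]N=\frac\ell\pi\int_0^\infty\!\!\int
\lambda^2\cos\omega\,N(\lambda;\omega,\omega)\,d\omega\,d\lambda .
\end{equation}
Apply this to $N=e^{-it\lambda}M_\gamma$, composed with $\omega\mapsto-\omega$
if $\gamma$ is odd. The cutoff in $y$ can be dropped, by integration by parts
in the angles, since the planar operator has no other closed rays. Summing
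over the legs and using \eqref{virial}, we find that $\gamma$ contributes
$\frac1{2\pi i}\int e^{-it\lambda}\pa_\lambda\Tr M_\gamma\,d\lambda$ to
$\Tr gU(t)$.

This requires $M_\gamma$ to have a smooth kernel, which is true if some
$\beta_j\notin\pm\pi+2\theta_j\Z$. The angle $\beta_j=0$ always qualifies. It
is also true for two passages with angles $\pi$ and $-\pi$, since the two
frequency projections are then opposite. Every other geodesic over a link
passes all its vertices at angle $\pi$ on the same side, and so bounds a
cylinder.

For a regular odd geodesic the same computation applies, with $\zeta$
increasing by one period along each period. The reflection
$\omega\mapsto-\omega$ restricts the integrand of \eqref{flux} to $\omega=0$,
so the amplitude is a multiple of $e^{i\lambda L}$.

\emph{Cylinders.} Develop the cylinder as $0<y<w$, $x\in\R/L\Z$. If a boundary
circle carries two vertices, write one factor $\cS_j$ as $I+(\cS_j-I)$. The
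second term has a smooth kernel by the remark on opposite projections, and is
treated as above. So we may assume that each boundary circle carries one
vertex, at $z_0=(x_0,0)$ and $z_1=(x_1,w)$.

Microlocally near the closed strip, the propagator is then
$e^{-it\lambda}(M_0+M_1-\Lambda_L)$, where $M_j$ takes account of $z_j$ alone.
Up to cutoffs, $M_j$ has kernel
\[
e^{i\lambda L\cos\omega}\,
e^{-i\lambda z_j\cdot(\cos\omega-\cos\omega',\,\sin\omega-\sin\omega')}\,
\cS_{\theta_j}(\beta_j+\omega-\omega'),\qquad\{\beta_0,\beta_1\}=\{\pi,-\pi\}.
\]
In $M_0+M_1-\Lambda_L$ the Dirac masses and the poles cancel. On the diagonal
there remains
\[
e^{i\lambda L\cos\omega}\Big({\rm const}
+\frac\lambda{2\pi}\big(w\cos\omega-(x_1-x_0)\sin\omega\big)\Big).
\]
Replace $Z$ by a field $\zeta(x)\pa_x+\xi(y)\pa_y$ that agrees with it near
the vertices. Here $\zeta(x+L)=\zeta(x)+L$, while $\xi=0$ near $0$ and $\xi=w$
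near $w$. By \eqref{flux}, the first part adds
$\frac{iwL\lambda}{2\pi}[\cos^2]+{\rm const}\cdot\pa_\lambda[1]$ to the
derivative of the amplitude on $2P$. The second part is supported where
propagation is free, and adds $\frac{iwL\lambda}{2\pi}[\sin^2]$. Since
$\pa_\lambda(\lambda[\cos])=iL\lambda[1]$, the amplitude on $2P$ is
$\frac{w\lambda}{2\pi}[\cos]+{\rm const}\cdot[1]$. If $\delta=\infty$, the
cylinders have no boundary, and Poisson summation gives the first term alone.

\emph{The links.} We now list the geodesics and include the factor $\frac12$
of \eqref{double}. An altitude of weight $m$ lifts to $2m$ oriented loops of
length $L$. Each closes up as an even geodesic with angle $\pm2\varphi$, and
as an odd geodesic with angle $0$. The odd one has
$\Tr M_\gamma=i[s_\theta]$. The even one has
$\Tr M_\gamma=iS_\theta(2\varphi)[1]$ unless it bounds a cylinder.

For two legs put $\omega_1=a+b$ and $\omega_2=b-a$. The phase becomes
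$\lambda L\cos a\cos b$, and the Jacobian is $2$. For an even geodesic both
diffraction kernels depend on $a$. For an odd one, one depends on $a$ and the
other on $b$. An edge carries one geodesic of each parity, with angles $0$,
which gives its term in \eqref{F}.

A neck has two lifts. Its odd geodesics have angle $0$ at one end and
$\pm2\varphi$ or $\pm2\varphi'$ at the other. They give the last two terms of
\eqref{F}. At a grazing end, the Dirac mass of $\cS$ adds a positive multiple
of $i\eps[s_\theta]$, where $\theta$ is the angle at the other end. This
defines $m'_\theta$. For the even geodesics the integrand is a boundary value
of a meromorphic function of $a$, with poles of order at most two. Its even
part is a finite part plus a multiple of $\boldsymbol\delta(a)$. This gives
$[h,1]$ and a multiple of $[1]$. By Lemma \ref{links} the list is complete.
\end{proof}

By symmetry in $a$ and $b$, the integrand of
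$[s_\theta s_{\theta'},1]+\eps[s_\theta,s_{\theta'}]$ may be replaced by
\begin{equation}\label{square}
\tfrac12\big(s_\theta(a)+\eps s_\theta(b)\big)
\big(s_{\theta'}(a)+\eps s_{\theta'}(b)\big).
\end{equation}
Near $0$, the function $s_\theta$ is positive and increasing in $|a|$ if
$\theta$ is obtuse. It is negative and decreasing in $|a|$ if $\theta$ is
reflex. So \eqref{square} is positive for small $|a|\ne|b|$ if both angles are
obtuse or both are reflex. Consequently a nonempty sum of such edge terms is
not $O(\lambda^{-\infty})$. The term $im[S_\theta(2\varphi)+\eps s_\theta]$ of
an altitude is not $O(\lambda^{-\infty})$ either, since $s_\theta$ is not
constant.

\begin{proof}[Proof of Proposition \ref{decode}]
Let $L$ be twice the smaller of the two values of $\delta$, which we may
assume finite. The cap orbits contribute equally to $w_P$ and $w_Q$ by
locality. So the two amplitudes \eqref{F} agree modulo
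$O(\lambda^{-\infty})$. After removing the factor $e^{i\lambda L}$, the terms
$[f]$ expand in half-odd powers of $\lambda$ and the terms $[f,g]$ in integer
powers. We compare the two groups separately.

In the first group, the coefficient of $\lambda^{1/2}$ determines $W$, which
gives (3). The expansion of $[f]$ determines an even analytic function $f$.
As $y\to+\infty$, $s_\theta(iy)$ is asymptotic to a nonzero multiple of
$e^{-2\pi y/\theta}$. Since $\theta\ne\pi$, it follows that
\begin{equation}\label{indep}
\text{$1$, $\sin^{-2}a$ and the functions $s_\theta$ are linearly independent.}
\end{equation}
So $c_0$ and each $m_\theta+m'_\theta$ agree for $P$ and $Q$. As $P$ is
convex, $Q$ has no altitude link at a reflex vertex and no grazing neck.
Hence the $m_\theta$ agree.

In the second group all integrands are now regular at $0$, so the terms
$[f,g]$ are $O(\lambda^{-1})$ and the constants $c$ agree. Put
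$\tilde f(x)=2f(\arccos x)/\sqrt{1-x^2}$. Then $[f,g]$ is the integral of
$e^{i\lambda Lx}$ against a density supported in $x\le1$, which near $1$ is
the analytic function
\[
(\tilde f*\tilde g)(x)=\int_x^1\tilde f(y)\,\tilde g(x/y)\,\frac{dy}y .
\]
The difference of the total densities of $P$ and $Q$ therefore vanishes
identically near $1$.

Each $\tilde f$ is meromorphic in $\{\Re x>0\}\setminus[1,\infty)$, with
finitely many poles, all in $(0,1)$. Integrating along $y=x^s$, $0\le s\le1$,
continues $\tilde f*\tilde g$ to the upper and lower quadrants. At all but
finitely many $x\in(0,1)$ the two continuations differ, up to a common sign,
by
\[
2\pi i\sum_{x<x_0<1}\operatorname*{Res}_{y=x_0}
\frac{\tilde f(y)\tilde g(x/y)+\tilde g(y)\tilde f(x/y)}y,
\]
where $x_0$ runs over the poles of $\tilde f$ and $\tilde g$. Going through
the poles in decreasing order, we see that the total residue at each $x_0$ is
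the same function of $x$ for $P$ and $Q$.

We locate the poles in $0<a<\pi/2$. For reflex $\theta$, the function
$s_\theta$ has none. For obtuse $\theta$ it has exactly one, at
$a=\theta-\pi/2$. For a non-grazing neck, the poles of $n_{\theta,\varphi}$
are those of the numbers $\varphi-\pi/2$ and $\theta-\varphi-\pi/2$ that are
less than $\pi/2$. There is at least one, because their sum is less than
$\pi$. \emph{All these poles are simple, with negative residue in $a$.}

So the total residue at $x_0$ has the form $\tilde f(x/x_0)$, where $f$ is a
combination of the functions \eqref{indep}. The terms $[\,\cdot\,,1]$
contribute only to $1$ and $\sin^{-2}a$. The coefficient of each $s_\theta$ is
a sum of terms of one sign. For reflex $\theta$ it vanishes for $P$. Thus no
link of $Q$ is a neck, or an edge with one reflex and one obtuse angle. For
obtuse $\theta$, the coefficient at the pole $\theta'-\pi/2$ counts the edges
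with angles $\theta,\theta'$. These counts agree, so their terms cancel. Only
edges of $Q$ with two reflex angles remain, and \eqref{square} excludes them.
This proves (1) and (2) at length $L$. Since one polygon has a link of length
$L/2$, both do, and the two values of $\delta$ agree.

In the situation of (4), $Q$ has one altitude link, or two of weight
$\frac12$. Either way there is a single value $\varphi'\in[0,\theta/2]$, and
equality of $c_0$ gives $S_\theta(2\varphi')=S_\theta(2\varphi)$. Hence
$\cos(2\pi\varphi'/\theta)=\cos(2\pi\varphi/\theta)$, and $\varphi'=\varphi$.
\end{proof}

\subsection{The heat trace}

A \emph{chain} is an unbounded intersection $E=H_0\cap\dots\cap H_m$ of
half-planes whose consecutive sides lie on the lines $\pa H_i$. Its vertices
$v_i\in\pa H_{i-1}\cap\pa H_i$ have exterior angles $\kappa_i$. We assume
$\sum\kappa_i\le\pi-\eta$ for a fixed $\eta>0$. Constants may depend on
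$\eta$, but not on the number or the lengths of the sides.

The heat kernel of a chain satisfies
\begin{equation}\label{gauss}
|\nabla_x^i\nabla_y^jp_E(t,x,y)|\le Ct^{-1-(i+j)/2}e^{-c|x-y|^2/t},
\qquad i,j\in\{0,1\}.
\end{equation}
For the Neumann condition this follows from the Gaussian bound
\cite[Theorem 3.2.9]{Da}, the inequality
$t|\nabla e^{-t\Delta}f|^2\le e^{-t\Delta}(f^2)$ on convex domains
\cite[(3.5)]{WY}, and the semigroup law, using scaling and exhaustion. For the
Dirichlet condition, compare with supporting half-planes and use interior
gradient estimates. For $t\le1$, \eqref{gauss} also holds uniformly for convex
polygons close to a fixed bounded convex domain. By Duhamel's formula, if two
of these domains coincide in $B(x,\rho)$, then their kernels at $(t,x,x)$
differ by $O(t^{-1}e^{-c\rho^2/t})$.

For a chain or a convex polygon $E$ define the remainder
\[
r_E(t)=\lim_{R\to\infty}\Big(\int_{E\cap B_R}p_E(t,x,x)\,dx
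-\frac{|E\cap B_R|}{4\pi t}-\eps\frac{|\pa E\cap B_R|}{8\sqrt{\pi t}}\Big)
-\sum_j\sigma(\theta_j).
\]
It vanishes for half-planes and wedges; this is the computation behind
\eqref{heat}.

Let $G_E$ be the kernel of $(\Delta_E+k^2)^{-1}$, extended by zero. If
$E\subset E'$ have a side in common near $x$, with unit tangent $\tau$ and
outer normal $n$, put
\[
q[E,E'](x)=\begin{cases}
(\pa_{\tau_x}\pa_{\tau_y}+k^2)(G_E-G_{E'})|_{y=x},&\eps=1,\\
-\pa_{n_x}\pa_{n_y}(G_E-G_{E'})|_{y=x},&\eps=-1.
\end{cases}
\]
Write $\cE_O(u)=\int_O(|\nabla u|^2+k^2u^2)$. For $f$ supported in $E$, let
$u=G_Ef$ and $u'=G_{E'}f$. The weak forms of the two equations give
\begin{equation}\label{energy}
\eps\langle f,(G_E-G_{E'})f\rangle=\cE_{E'\setminus E}(u')+\cE_E(u-u').
\end{equation}
Let $f$ tend to $\pa_\tau\boldsymbol\delta_x$ and $k\boldsymbol\delta_x$ in
the Neumann case, and to $\pa_n\boldsymbol\delta_x$ in the Dirichlet case.
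Summing over these sources, we obtain
\begin{equation}\label{lower}
q[E,E'](x)\ge\sum_f\cE_{E'\setminus E}(G_{E'}f)\ge0.
\end{equation}

\begin{lemma}\label{rellich}
For a chain, let $E_i=H_i\cap\dots\cap H_m$ and
$\Phi_i(k)=k^2\int_0^\infty e^{-k^2t}(r_{E_{i-1}}-r_{E_i})\,dt$. Then
\[
\Phi_i(k)=\frac12\int_{\pa E_i\setminus\pa H_i}
\big((x-v_i)\cdot n\big)\,q[E_{i-1},E_i](x)\,ds,
\]
and $0\le\Phi_i(k)\le C\kappa_i\sum_{j>i}\kappa_je^{-ck|v_i-v_j|}$.
\end{lemma}

\begin{proof}
The case $i=m$ is trivial. Let $V=H_{i-1}\cap H_i$. Then $V\cap E_i=E_{i-1}$
and $V\cup E_i=H_i$. The area, length and corner terms cancel in
$r_{E_{i-1}}-r_{E_i}-r_V+r_{H_i}$. Hence $\Phi_i=k^2\int K(x,x)\,dx$, where
\[
K=(G_{E_{i-1}}-G_{E_i})-(G_V-G_{H_i})=(G_{E_{i-1}}-G_V)-(G_{E_i}-G_{H_i}).
\]
The sets $O=H_i\setminus V$ and $O'=H_i\setminus E_i$ have disjoint closures
and separate linearly at infinity. Use the first grouping away from $O$ and
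the second away from $O'$. Each bracket is then locally a solution of the
homogeneous boundary value problem in each variable. It is $C^1$ up to the
boundary, because the corners are convex. By \eqref{gauss}, the brackets decay
exponentially with the distance from $O$, respectively $O'$.

With $X=x-v_i$, the Rellich field
\[
J=\Big((X\cdot\nabla_y)\nabla_xK-\tfrac12X(\nabla_x\cdot\nabla_y+k^2)K\Big)\Big|_{y=x}
\]
has divergence $-k^2K(x,x)$. By the boundary condition, the outward flux
density of a bracket through a side of its domain is $-\frac12X\cdot n$ times
the expression defining $q$. It vanishes on $\pa H_{i-1}$ and $\pa H_i$, which
pass through $v_i$. The remaining sides bound only the domain of
$G_{E_{i-1}}-G_{E_i}$. This proves the formula. Positivity follows from
\eqref{lower} and convexity.

The set $O=E_i\setminus E_{i-1}$ is a sector of angle $\kappa_i$ at $v_i$. The
adjacent sector of angle $\min(\kappa_i,\eta)$ lies in $E_{i-1}$. Reflection,
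combined with a rescaling of the angle, identifies the two sectors with
bounded distortion. We claim that in \eqref{energy}
\[
\cE_{E_{i-1}}(u-u')\le C\,\cE_O(u').
\]
In the Neumann case the left side is the $\cE_O$-inner product of $u'$ with
the reflected extension of $u-u'$, and we apply the Cauchy--Schwarz
inequality. In the Dirichlet case $u'-u$ has least energy among the functions
in $H^1_0(E_i)$ that equal $u'$ on $O$. We compare it with the reflected
extension of $u'|_O$, continued by zero.

Let $s$ be arc length from $v_i$ to $x\in\pa E_i\setminus\pa H_i$. For $z\in O$
we have $|x-z|\ge c(s+|z-v_i|)$. The Laplace transform of \eqref{gauss} now
gives
\[
q[E_{i-1},E_i](x)\le C\int_O|x-z|^{-4}e^{-ck|x-z|}\,dz\le C\kappa_is^{-2}e^{-cks}.
\]
If $s_j$ is the value of $s$ at $v_j$, then
$(x-v_i)\cdot n\le\sum_{j>i,\ s_j<s}\kappa_js_j$. Integrating in $s$ gives the
upper bound.
\end{proof}

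\begin{proof}[Proof of Proposition \ref{converse}]
\emph{Localization.} Let $\kappa$ be the curvature measure of $\pa\Omega$.
Divide $\pa\Omega$, at points $y_a$ of differentiability, into finitely many
cyclically ordered arcs $I_a$ with $\kappa(I_a\cup I_{a+1})\le\pi-\eta$ for
some $\eta>0$. Let $P$ run through circumscribed polygons converging to
$\Omega$. We require that each $y_a$ lies on a side of $P$, and that each
corner of $\Omega$ is eventually a vertex of $P$ with the same angle.

Let $E^a$ and $E^{a,a+1}$ be the chains formed by the sides of $P$ along $I_a$
and along $I_a\cup I_{a+1}$. Uniformly in $P$,
\begin{equation}\label{paste}
r_P=\sum_a\big(r_{E^{a,a+1}}-r_{E^{a+1}}\big)+O(e^{-c/t}).
\end{equation}
To see this, assign each point of each domain to its nearest boundary point,
and cut all boundaries near the midpoints of the $I_a$. This splits
$r_{E^{a,a+1}}$ into three parts and $r_{E^a}$ into two. By locality of heat
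kernels, the three parts agree up to $O(e^{-c/t})$ with the first part of
$r_{E^a}$, a part of $r_P$, and the second part of $r_{E^{a+1}}$. Summing over
$a$ gives \eqref{paste}.

Put $\Phi_P(k)=k^2\int_0^\infty e^{-k^2t}r_P\,dt$ for $k\ge1$. By
\eqref{paste}, $\Phi_P$ is $O(e^{-ck})$ plus a sum of nonnegative terms
$\Phi_i$, one for each vertex of $P$. Here $c>0$ depends only on $\Omega$ and
the $y_a$.

\emph{Upper bound.} By Lemma \ref{rellich}, $\Phi_P$ is uniformly bounded. The
curvature measures of $P$ converge weakly to $\kappa$ and eventually contain
each atom of $\kappa$. Hence
\begin{equation}\label{small}
\limsup_P|\Phi_P(k)|\le C\iint_{x\ne y}e^{-ck|x-y|}\,d\kappa(x)\,d\kappa(y)+Ce^{-ck},
\end{equation}
which tends to $0$ as $k\to\infty$.

Let $\rho(t)$ be the remainder in the assumed expansion for $\Omega$.
Eigenvalues are continuous under convergence of convex domains. So along a
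subsequence $r_P(t)\to b_0t^{-1}+b_1t^{-1/2}+b_2+\rho(t)$ for some constants
$b_j$, with $|r_P(t)|\le C(1+t^{-1})$. Dominated convergence applies to
\[
k^{-2}\Phi_P(k)-l^{-2}\Phi_P(l)=\int_0^\infty(e^{-k^2t}-e^{-l^2t})\,r_P(t)\,dt.
\]
Letting $l\to\infty$ afterwards shows that $b_0=0$ and that $\Phi_P(k)$ tends
to $b_1\sqrt\pi\,k+b_2+k^2\int e^{-k^2t}\rho\,dt$. By \eqref{small},
$b_1=b_2=0$. Thus
\begin{equation}\label{exp}
\lim_P\Phi_P(k)=O(e^{-ck}),
\end{equation}
with $c>0$ independent of the approximating sequence.

\emph{Lower bound.} Suppose $\Omega$ is not a polygon, so that $\kappa$ has
infinite support. Given $\ell>0$, some $I_a$ contains an arc of length less
than $\ell$ and total curvature less than $1$ which meets this support in an
infinite set. On it choose, in order, points of differentiability
$z_0,z_1,z_2,z_3$ with distinct normals. Require them to lie on sides of every
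$P$, and let $\Gamma$ be the arc of $\pa P$ from $z_2$ to $z_3$.

Keep only the terms $\Phi_i$ with $v_i$ between $z_0$ and $z_1$, and only the
integral over $\Gamma$. There $(x-v_i)\cdot n\ge(x-z_1)\cdot n\ge c_\ell>0$,
because $z_1$ lies on none of the supporting lines concerned. The sum of the
$q[E_{i-1},E_i]$ telescopes to $q[E,E']$, where the chains $E\subset E'$ begin
with the tangent lines at $z_0$ and $z_1$. The set $E'\setminus E$ contains a
disk $B$, independent of $P$, within distance $2\ell$ of $z_1$. By
\eqref{lower},
\[
\Phi_P(k)\ge c_\ell\int_B\int_\Gamma u(x,z)^2\,ds(x)\,dz-Ce^{-ck},
\]
where $u=G_{E'}$ if $\eps=1$ and $u=-\pa_{n_x}G_{E'}$ if $\eps=-1$.

We claim that $\int_\Gamma u\,ds\ge c_\ell e^{-C_0\ell k}$ on $B$, with $C_0$
absolute. In the Neumann case, convexity and the maximum principle give
$G_{E'}\ge G_{\R^2}$, which suffices. In the Dirichlet case the integral is the
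expectation of $e^{-k^2t_*}$ over the Brownian paths from $z$ that leave $E'$
through $\Gamma$, where $t_*$ is the exit time. It suffices to count the paths
that traverse, within time $\ell/k$, a fixed thin straight tube leading from
$z$ across $\Gamma$.

By Cauchy--Schwarz, $\lim_P\Phi_P(k)\ge c_\ell e^{-2C_0\ell k}-Ce^{-ck}$. For
small $\ell$ this contradicts \eqref{exp}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

We first show that an altitude link forces the polygon to close up beside it.

\begin{lemma}\label{trap}
Let the link $[v,z]$ be an altitude from $v$, perpendicular to the side $f$.
Let $g$ be a side at $v$ making an angle in $(0,\pi/2)$ with it, and let $o$
be the intersection of the lines of $f$ and $g$. Then the link cuts off from
$P$ either the triangle $vzo$, or this triangle with its corner $o$ removed by
the marked cap.
\end{lemma}

\begin{proof}
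Sweep the triangle by segments parallel to $[v,z]$, moving towards $o$. Let
$\Sigma$ be the first one after $[v,z]$ that contains a vertex of $P$. The
earlier ones cross the interior of $P$ from $g$ to $f$. If $\Sigma=\{o\}$ we
are done.

Otherwise $\Sigma$ contains a vertex $u$ with angle larger than $\pi/2$.
Indeed, any vertex on $\Sigma$ has such an angle, except possibly a right
angle at the end on $f$. In that case a side runs along $\Sigma$ and ends at
another vertex.

Since $\Sigma$ is shorter than $\delta$, both $f$ and $g$ are at distance less
than $\delta$ from $u$. They do not both contain $u$. So $u$ lies on the
marked cap $e$, and $f,g\in\{e,e_1,e_2\}$. If one of them were $e$, they would
meet at $o$, and $\Sigma$ would contain no endpoint of $e$. Hence
$\{f,g\}=\{e_1,e_2\}$. The region between $\Sigma$ and $e$ lies in the
$\delta$-neighborhood of $e$, and so belongs to $P$.
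\end{proof}

\begin{cor}\label{shapes}
Suppose that no link of $P$ ends at a reflex vertex.
\begin{enumerate}
\item[(a)] If an altitude link has $\theta-\varphi<\pi/2$, then $P$ is a
triangle having it as an altitude, or such a triangle with one of the other
two corners removed by the marked cap. This applies whenever $\theta$ is
acute.
\item[(b)] If $P$ is unmarked and an altitude link has $\theta-\varphi>\pi/2$,
then $P$ has a cap of length $\delta/\cos\varphi$ with angles $\theta$ and
$\pi/2-\varphi$.
\item[(c)] Suppose $P$ has a cylinder of length $2\delta$ and no altitude link
at an acute vertex. Then $P$ is a trapezoid of height $\delta$, possibly with
one acute corner removed by the marked cap. This trapezoid is a rectangle with
a right triangle attached at one or both ends, along altitude links.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow by applying Lemma \ref{trap} to each of the angles
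$\varphi$, $\theta-\varphi$ that lies in $(0,\pi/2)$.

In (c), the cylinder is bounded by an altitude with $\theta$ obtuse and
$2\varphi\in\pm\pi+2\theta\Z$. This means $\theta-\varphi=\pi/2$. So the
altitude joins two parallel sides at distance $\delta$. Slide it between them
until it next contains a vertex. If it then contains a diffractive vertex, it
is again an altitude link at an obtuse vertex. Otherwise it is a side with two
right angles. Now apply Lemma \ref{trap} beyond each altitude.
\end{proof}

These facts will determine the polygon up to two ambiguities, which the heat
invariants do not resolve.

First, let $T_+$ be the trapezoid with top $b$, height $h$ and acute base
angles $\alpha,\beta$. It is the rectangle $[0,b]\times[0,h]$ with two right
triangles attached. Let $T_-$ be obtained by turning the right-hand triangle
upside down.

Second, a trapezoid $T$ with a cap is a triangle $\widehat T$ with its apex
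cut off. Suppose its base angles are different. Let $T^*$ be obtained by
cutting $\widehat T$ instead along the mirror image of the top in the bisector
of the apex, whenever this gives a quadrilateral with the same base.

By Theorem \ref{convex}, we may assume that $\Omega$ is a polygon. Theorem
\ref{main} then follows from the next three propositions.

\begin{prop}\label{reduce}
Let the polygon $Q$ be isospectral to the trapezoid $T$. Then, up to
congruence, $Q=T$, or $\{T,Q\}$ is a pair $\{T_+,T_-\}$, or $Q=T^*$.
\end{prop}

\begin{prop}\label{flip}
The trapezoids $T_+$ and $T_-$ are not isospectral.
\end{prop}

\begin{prop}\label{mirror}
The quadrilaterals $T$ and $T^*$ are not isospectral.
\end{prop}

\begin{proof}[Proof of Proposition \ref{reduce}]
\emph{Step 1.} Apply Proposition \ref{decode} without marking. If $T$ is a
rectangle, then $\delta=\infty$. All angles of $Q$ are then at most $\pi/2$,
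so $Q$ is a triangle or a rectangle. The angle invariant is at least $\frac13$
for triangles and is $\frac14$ for rectangles. So $Q$ is a rectangle, and the
area and perimeter determine it.

Now let $\delta<\infty$. By Corollary \ref{shapes}(a), every altitude link of
$T$ has $\theta-\varphi\ge\pi/2$. In particular neither $T$ nor $Q$ has an
altitude link at an acute vertex.

Suppose $T$ has a cylinder of length $2\delta$. Then Corollary
\ref{shapes}(c) applies to both $T$ and $Q$, and they share an obtuse angle
because the $m_\theta$ agree. If the angles are $\alpha,\pi-\alpha,\beta,
\pi-\beta$ with $\alpha,\beta\le\pi/2$, the angle invariant determines
$\frac1{\alpha(\pi-\alpha)}+\frac1{\beta(\pi-\beta)}$. So $T$ and $Q$ have the
same $\alpha,\beta$ and the same height. The area gives the width of the
rectangle. Hence $T$ and $Q$ are congruent or form a pair $\{T_+,T_-\}$.

Suppose $T$ has no such cylinder. Then each link of $T$ is an edge, which is a
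cap, or an altitude as in Corollary \ref{shapes}(b). That cap must be the top,
and its angles determine the link. So $T$ has exactly one link. By Proposition
\ref{decode}(2) and (4), $Q$ has a link of the same kind with the same angles.
Therefore $Q$ has a cap congruent to the top of $T$.

\emph{Step 2.} Mark these two caps and apply Proposition \ref{decode} again,
with the new value of $\delta$. Let $\theta_1\ge\theta_2$ be the angles of the
cap, so that $\widehat T$ has apex angle $\psi=\theta_1+\theta_2-\pi$. The
only side of $T$ that can be an edge is the top, which is then a cap orbit. So
all links of $T$ are altitudes. There are three cases.

(i) \emph{$T$ has an altitude link at an acute angle $\theta$.} Then so does
$Q$. By Corollary \ref{shapes}(a), each is a triangle with an angle $\theta$
and altitude $\delta$ from that vertex, with another corner, of angle $\psi$,
removed by the cap. These data determine the triangle, and the cap fits into
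its corner in at most two ways. So $Q$ is $T$ or $T^*$.

(ii) \emph{$T$ has no such link and no cylinder of length $2\delta$.} An
altitude from an obtuse vertex perpendicular to the top or the base would
bound a cylinder. A link from a top vertex must end on the base. So the only
link joins an obtuse base vertex to the opposite leg. It is an altitude of
$\widehat T$, so $\theta-\varphi<\pi/2$. By Proposition \ref{decode}(4), $Q$
has an altitude link with the same angles, and we conclude as in (i).

(iii) \emph{$T$ has no such link, but has a cylinder of length $2\delta$.}
Then Corollary \ref{shapes}(c) applies to $T$ and $Q$. If $Q$ is a trapezoid,
it has the same top, top angles and height as $T$, so it is congruent to $T$.

Otherwise $Q$ is a convex pentagon with angles
$\theta_1,\theta_2,\pi-\psi,\alpha,\pi-\alpha$. Here $\alpha$ is $\pi/2$ or
the angle at an altitude link, and in the latter case it is an angle of $T$.
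Since $\theta_1$ is the largest angle of $T$, we have
$\pi/2\le\alpha\le\theta_1$. By \eqref{angle}, the strictly convex function
$x^2/(\pi-x)$ has the same sum over the triples
\[
(\theta_1,\theta_2,0)\quad\text{and}\quad(\psi,\alpha,\pi-\alpha).
\]
These triples have the same total, and all entries of the second lie in
$(0,\theta_1]$. So the first strictly majorizes the second, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flip}]
We compare the singularities at $L=2b$. A closed orbit of this length that
meets both $\{x\le0\}$ and $\{x\ge b\}$ is horizontal and turns back at $x=0$
and $x=b$. It must do so at vertices. In $T_+$ the only such orbit is the top,
an edge with two obtuse angles. In $T_-$ there is none.

The orbits that avoid $\{x\ge b\}$ are the same in both trapezoids. Those that
avoid $\{x\le0\}$ correspond under $y\mapsto h-y$. The orbits that avoid both
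sets are vertical, and we divide them between the two classes by a cutoff in
$x$, which is invariant under this reflection. By locality, $w_{T_+}-w_{T_-}$
equals the contribution of the top, modulo functions smooth near $L$. It is
singular by \eqref{square}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mirror}]
Let $\widehat T$ have apex $o$ and base $pp'$, with $|op|<|op'|$. The top of
$T$ meets $op$ and $op'$ at distances $s|op|$ and $s|op'|$ from $o$, for some
$s<1$. So $T^*$ has a vertex $v$ on $op$ at distance $s|op'|$ from $o$. The
angle at $v$ is the supplement of the angle at $p'$, so it is obtuse. Let $K$
be the union of the two closed corners removed from $\widehat T$, and let $r$
be its distance from the base.

This distance is attained by a single segment $\Sigma$, which starts at $v$.
If the angle at $p$ is at most $\pi/2$, then $v$ is the unique lowest point of
$K$, and $\Sigma$ is the perpendicular from $v$ to the base. It is an altitude
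of $T^*$. It bounds no cylinder, since neither side at $v$ is parallel to the
base. If the angle at $p$ is obtuse, then $p$ is the unique point of the base
nearest to $o$, while $K$ lies in the disk of radius $|ov|$ about $o$. Then
$\Sigma=[v,p]$, an edge of $T^*$ with two obtuse angles.

Consider the closed orbits of length $2r$ in $T$ and $T^*$. Those that miss
the base are exactly the cap orbits of that length, and the two caps are
congruent. Those that meet the base and miss $K$ are common to $T$ and $T^*$.
An orbit meeting both the base and $K$ must run back and forth along $\Sigma$.
This is an orbit of $T^*$. It is not an orbit of $T$, where $v$ is an interior
point of a side not perpendicular to $\Sigma$. By locality, $w_{T^*}-w_T$
equals the contribution of $\Sigma$, modulo functions smooth near $2r$. It is
singular by the remarks following \eqref{square}.
\end{proof}

\end{document}
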